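\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\diamond$\par\vspace{1.5ex}}

\title{Algebraic and symplectic Gromov-Witten classes:\\
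a comparison by normal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The moduli space of stable maps to a complex projective manifold carries two
virtual fundamental classes. The algebraic one \cite{LT1}, \cite{BF}, \cite{Be}
comes from deformation theory, which provides a cone in a vector bundle over
the moduli space. The symplectic one \cite{FO}, \cite{LT2}, \cite{Si1} comes
from relaxing the Cauchy-Riemann equation by finitely many parameters. In
Siebert's version the solutions of the relaxed equation form a topological
orbifold $\tilde Z$. The parameters define a section $\xi$ of a bundle over
$\tilde Z$, and one takes the localized Euler class of $\xi$.

Siebert \cite{Si3} and Li and Tian \cite{LT3} showed, for their respective
definitions, that the two classes agree. We give a short proof of Siebert's
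form of the result.

\begin{theorem}\label{main}
Let $M$ be a complex projective manifold. For $R\in H_2(M;\ZZ)$ and $g,k\ge0$
let $Z=\mathcal C_{R,g,k}(M)$ be the space of $k$-pointed stable maps to $M$ of
genus $g$ and class $R$. Then the cycle map to $H_*(Z;\QQ)$ sends the virtual
fundamental class of \cite{Be} to the virtual fundamental class of \cite{Si1}.
\end{theorem}

The proof has three steps. First, evaluating a map at finitely many points
embeds $Z$ locally into a complex manifold $A$, where it is given by
holomorphic equations $f=0$. The maps in $\tilde Z$ can be evaluated just as
well, so the embedding extends to a continuous map $\ev:\tilde Z\to A$. Second,
Montel's theorem shows that $f\circ\ev$ and $\xi$ have the same leading term in
the obstruction space $H^1(\ph^*T_M)$ of any $\ph\in Z$
(Proposition~\ref{key}). These two steps make up Chapter~2. Third, as in
Rouch\'e's theorem, a linear homotopy replaces the relevant components of $\xi$
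by $f\circ\ev$. The map formed by $\ev$ and the remaining components of $\xi$
has degree one. It follows that the rescaled graphs of $\xi$ converge to the
algebraic cone, with the correct multiplicities. This is done in Chapter~4,
after some topological preparation in Chapter~3. Chapter~1 states what we use
from the two constructions.
\vspace{2ex}

The plan of identifying the algebraic cone with a limit of graphs is that of
\cite{Si3} and \cite{LT3}, and goes back to the deformation to the normal cone
\cite[Ch.~5]{Fu}. The cone class of Chapter~3 is a variant of the one in
\cite[\S3.1]{Si3}. It is also Siebert's observation that the comparison becomes
local because it concerns classes of top degree. We prove what we need of this
and use no result of either paper.

The simplification lies in the local comparison. Both earlier proofs construct
holomorphic finite-dimensional reductions of the $\dbar$-equation and then
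identify their obstruction theories with the algebraic one. In \cite{Si3} this
takes complex Banach manifolds of maps, a specially chosen Kuranishi structure,
a splitting theorem for limit cones, and an explicit form of relative duality.
None of these occurs here. We take $\tilde Z$ as it comes, put no complex
structure on it, and compare obstruction classes on one curve at a time.

Some related ideas should be mentioned. Chang and Li \cite{CL} showed that the
algebraic cone depends only on the assignment of obstruction classes. Oh and
Thomas \cite{OT} showed, for projective schemes with a perfect obstruction
theory, that the cone is a limit of graphs in a global chart which is
holomorphic only to first order. Their chart is built from the obstruction
theory, whereas our task is to understand the chart given by the
$\dbar$-equation. Finally, the use of point evaluations as coordinates on
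spaces of solutions is familiar from gluing theory, see for instance \cite{Pa}.


\section{The two virtual fundamental classes}

Homology means Borel-Moore homology with rational coefficients \cite{Iv}. For
an orbispace it is the homology of the underlying space. On a chart
$\hat U/\Lambda$, the fundamental class of an orbifold or of an algebraic cycle
is $|\Lambda|^{-1}$ times the image of the corresponding class on $\hat U$.

We write $\Theta_F$ for the Thom class of an oriented orbibundle $F$. All
bundles have even real rank, and $\rk$ denotes half of it. For a surjection
$m:F\to F'$ of oriented bundles and a closed set $K\subset F'$, let
$m^!:H_*(K)\to H_*(m^{-1}K)$ be the Thom isomorphism of $\ker m$. Since Thom
classes are multiplicative,
\begin{equation}\label{thom}
  m^!\alpha\cap\Theta_F\ =\ \alpha\cap\Theta_{F'}
\end{equation}
in the homology of the base.

\subsection{The algebraic class}\label{alg}

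Let $\pi:\Gamma\to Z$ be the universal curve, $\Phi:\Gamma\to M$ the universal
map, and $\cT=\Phi^*T_M$. Let $d$ be the expected complex dimension of $Z$. For
$z\in Z$ we denote the curve by $\Sigma_z$ and put $\Ob_z=H^1(\Sigma_z,\cT)$.
By the proof of \cite[Prop.~5]{Be} there is an exact sequence of vector bundles
\[
  0\longrightarrow\cK\longrightarrow\cN\longrightarrow\cT\longrightarrow0
\]
with $H^0(\Sigma_z,\cN)=0$ for all $z$. Thus $G=R^1\pi_*\cK$ and
$H=R^1\pi_*\cN$ are vector bundles, and $R\pi_*\cT$ is represented by the
induced map $\delta:G\to H$. In particular $\Ob_z=H_z/\delta G_z$.

Let $E=[H^\vee\to G^\vee]$ be the dual complex, in degrees $-1$ and $0$. The
projection formula gives an isomorphism
\begin{equation}\label{adj}
  \Hom(E,\cF)\ =\ \mathbb H^0(\Gamma,\cT\otimes\pi^*\cF)
  \ =\ \Hom(\Phi^*\Omega_M,\pi^*\cF),
\end{equation}
natural in the object $\cF$ of the derived category. Let $\fM$ be the stack of
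prestable marked curves and $\mathfrak C$ its universal curve. The obstruction
theory $\phi:E\to L_{Z/\fM}$ of \cite{Be}, \cite[\S6]{BF} is the morphism that
corresponds under (\ref{adj}) to the differential of $\Phi$,
\[
  \Phi^*\Omega_M\longrightarrow L_\Gamma\longrightarrow
  L_{\Gamma/\mathfrak C}\simeq\pi^*L_{Z/\fM}.
\]
(Writing $E$ in terms of the dualizing sheaf amounts to using another object
that represents the functor (\ref{adj}).) It is bijective on $H^0$ and
surjective on $H^{-1}$.

The obstruction theory defines a $G$-invariant cone $C^H\subset H$ of pure
dimension $d+\rk H$, with the following local description \cite[\S\S5,7]{BF}.
Let $S\to\fM$ be smooth, and embed $Z_S=Z\times_\fM S$ with ideal $I$ into a
scheme $A$ smooth over $S$. Let $C\subset N$ be the normal cone and the normal
sheaf of this embedding. Locally, and after truncation, $\phi$ is a chain map
from $E$ to $[I/I^2\to\Omega_{A/S}|_{Z_S}]$. Its dual consists of maps
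$\phi_0:T_{A/S}|_{Z_S}\to G$ and $\phi_1:N\to H$. These induce a closed
embedding of stacks
\begin{equation}\label{stack}
  [N/T_{A/S}]\longrightarrow[H/G],
\end{equation}
and over $Z_S$ the cone $C^H$ is the preimage in $H$ of $[C/T_{A/S}]$.

The virtual class is the intersection of $[C^H]$ with the zero section. By
\cite[Ch.~19]{Fu} and \cite{Vi} its image in homology is
\begin{equation}\label{algclass}
  [C^H]\cap\Theta_H\ \in\ H_{2d}(Z).
\end{equation}

\subsection{The symplectic class}\label{symp}

We recall the construction of \cite{Si1}, surveyed in \cite{Si2}, for the
integrable complex structure of $M$. It takes place in a neighbourhood of $Z$
in the space of stable maps of Sobolev class $L^p_1$, $p>2$. As in the
statement of the theorem, the topological orbispace underlying $Z$ is
identified with the locus of holomorphic maps there. On this neighbourhood one
constructs a complex orbibundle $F$ of finite rank and a bundle map $\tau$,
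which sends $\eta\in F_\ph$ to a $(0,1)$-form $\tau(\eta)$ with values in
$\ph^*T_M$. We only use that $\tau$ is real linear. The space
\[
  \tilde Z\ =\ \{(\ph,\eta)\in F\mid \dbar\ph=\tau(\eta)\}
\]
is, near $Z$, an oriented topological orbifold of dimension $2(d+\rk F)$. We
pull $F$ back to $\tilde Z$ without changing its name. The section
$\xi(\ph,\eta)=\eta$ has zero locus $Z$, and the symplectic virtual class is
\begin{equation}\label{sympclass}
  \GW\ =\ [\tilde Z]\cap\xi^*\Theta_F\ \in\ H_{2d}(Z).
\end{equation}

To describe $\tilde Z$ near a point $z_0=(\Sigma_0,\mathbf x,\ph_0)$ of $Z$,
let $\Sigma\to S$ be a semiuniversal deformation of $(\Sigma_0,\mathbf x)$. We
take it to be algebraic, so that $S\to\fM$ is smooth. Let
$\tilde Z_S\supset Z_S$ be the space of solutions $(s,\ph,\eta)$ whose domain
is a fiber $\Sigma_s$. The following properties, valid near $z_0$, are part of
the construction \cite[Ch.~1, \S5.3, \S6.5]{Si1}. They are all we need from it.

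\begin{itemize}
\item[(S1)] The forms $\tau(\eta)$ vanish on a fixed neighbourhood in $\Sigma$
of the nodes of $\Sigma_0$. They depend continuously on $(s,\ph,\eta)$ in the
$L^p$-norm. Convergence in $\tilde Z_S$ implies uniform convergence of the
maps.

\item[(S2)] For $z\in Z$, the Dolbeault class defines a surjection
$F_z\to\Ob_z$, $\eta\mapsto[\tau(\eta)]$.

\item[(S3)] $\tilde Z_S$ is the product of a uniformizing chart of $\tilde Z$
with a neighbourhood of the identity in the complex Lie group
$\Aut(\Sigma_0,\mathbf x)$. The second factor only changes the identification
of the domain with a fiber of $\Sigma$. We give $\tilde Z_S$ the product
orientation.

\item[(S4)] Let $T=\{(v,\eta)\mid\dbar v=\tau(\eta)\}$ be the space of
solutions of the linearized equation at $z_0$. Define $V$, and orient $V$ and
$T$, by the exact sequences
\[
  0\to V\to F_{z_0}\to\Ob_{z_0}\to0,\qquad
  0\to H^0(\Sigma_0,\cT)\to T\to V\to0
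\]
and the complex orientations of the other terms. There is an orientation
preserving homeomorphism of germs $(S\times T,0)\to(\tilde Z_S,z_0)$ over $S$.
Over $0\in S$ it sends $\kappa=(v,\eta)$ to
$\big(\exp_{\ph_0}(v+o(|\kappa|)),\,\eta+o(|\kappa|)\big)$, where the first
error is measured in the supremum norm.
\end{itemize}

Property (S4) is the implicit function theorem with parameter $s$, which is how
$\tilde Z$ gets its charts and its orientation. In \cite{Si1} it is applied on
the first factor in (S3). The second factor adds the infinitesimal
reparametrizations of $\ph_0$, a complex subspace of $H^0(\Sigma_0,\cT)$.

Our convention for the Dolbeault class of a form $\beta$ vanishing near the
nodes is this: solve $\dbar v_i=\beta$ on the members of an open covering, and
take the class of the \v Cech cocycle $(v_i-v_j)$.

\subsection{A map between the obstruction bundles}

\begin{lemma}\label{mu}
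There is a continuous, real linear bundle map $\mu:F|_Z\to H$ such that
$\mu(\eta)$ maps to $[\tau(\eta)]\in\Ob_z$ for all $z\in Z$ and $\eta\in F_z$.
\end{lemma}
\pf
A Hermitian metric on $\cN$ gives a continuous splitting $\sigma:\cT\to\cN$.
Put $\mu(\eta)=[\sigma\tau(\eta)]\in H^1(\Sigma_z,\cN)=H_z$. Only continuity
has to be checked.

The spaces $H^0(\Sigma_z,\cN^\vee\otimes\omega_{\Sigma_z})$ form a vector
bundle, since the corresponding $H^1$ vanishes. Let $(\psi_i)$ be a local
frame. A local frame of $H$ is represented by \v Cech cocycles on $\Gamma$. A
partition of unity that is constant near the nodes turns these into continuous
families of forms $\beta_j$ vanishing near the nodes. By Serre duality on
$\Sigma_z$ the matrix $(\int_{\Sigma_z}\psi_i\wedge\beta_j)$ is invertible. The
coordinates of $\mu(\eta)$ are obtained by applying its inverse to the vector
$(\int_{\Sigma_z}\psi_i\wedge\sigma\tau(\eta))$. By (S1) all these integrals are
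continuous.
\qed


\section{Local equations}\label{local}

In this chapter we work near a fixed point $z_0$. We drop the subscript $S$
from $Z_S$ and $\tilde Z_S$, and shrink neighbourhoods of $z_0$ as needed.

\subsection{Coordinates by evaluation}

Let $h$ and $r$ be the dimensions of $H^0(\Sigma_0,\cT)$ and $\Ob_{z_0}$.
Consider the linear forms $v\mapsto du(v(P))$ on $H^0(\Sigma_0,\cT)$, where $P$
is a smooth point of $\Sigma_0$ and $u$ is a regular function on $M$ near
$\ph_0(P)$. They have no common zero except $v=0$. So we can choose
$(P_1,u_1),\dots,(P_h,u_h)$ giving a basis of the dual space. Extend the $P_l$
to sections of $\Sigma\to S$ and define
\[
  \ev:\tilde Z\longrightarrow S\times\CC^h,\qquad
  (s,\ph,\eta)\longmapsto\Big(s,\ \big(u_l(\ph(P_l(s)))\big)_l\Big).
\]
This map is continuous by (S1). Its restriction to $Z$ is algebraic, and its
differential relative to $S$ at $z\in Z$ is
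\[
  \ell_z:H^0(\Sigma_z,\cT)\longrightarrow\CC^h,\qquad
  v\longmapsto\big(du_l(v(P_l))\big)_l.
\]
As $\ell_{z_0}$ is bijective, $\ev|_Z$ is unramified at $z_0$. \'Etale locally,
and hence also in the classical topology, it is therefore a closed embedding
into a neighbourhood $A$ of $\ev(z_0)$. In particular every $\ell_z$ is
injective. We regard $Z$ as a subscheme of $A$, with ideal $I$ and normal cone
$C$.

The universal curve $\Gamma$ is cut out by $I$ in $\Sigma_A=\Sigma\times_SA$.
Since $M$ is smooth, $\Phi$ extends to holomorphic maps $\Phi_i:U_i\to M$ on
small open sets $U_i\subset\Sigma_A$. In any chart of $M$ the components of
$\Phi_j-\Phi_i$ lie in $I\cO_{\Sigma_A}$. Let $z\in Z$ and let $y:I\to\CC_z$ be
$\cO_A$-linear, where $\CC_z$ is the residue field. By flatness $y$ induces a
map $I\cO_{\Sigma_A}\to\cO_{\Sigma_z}$. We thus obtain a \v Cech cocycle
$y(\Phi_j-\Phi_i)$ on $\Sigma_z$ with values in $\cT$.

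\begin{lemma}\label{model}
There are generators $f=(f_1,\dots,f_r)$ of $I$ and a surjective bundle map
$\lambda:H\to Z\times\CC^r$ with the following properties. Here $C$ is embedded
in $Z\times\CC^r$ by means of $f$.
\begin{enumerate}
\item $C^H=\lambda^{-1}(C)$ as schemes.
\item For each $z\in Z$ the projection $H_z\to\Ob_z$ factors as
$q_z\circ\lambda_z$. The map $q_{z_0}:\CC^r\to\Ob_{z_0}$ is bijective, and the
fiber $C_z$ is invariant under translation by $\ker q_z=\lambda\delta(G_z)$.
\item For each $y:I\to\CC_z$, the class of the cocycle $y(\Phi_j-\Phi_i)$ is
$q_z(y(f))$.
\end{enumerate}
\end{lemma}
\pf
Near $z_0$, split off from $G\to H$ an isomorphism of the same rank as
$\delta_{z_0}$. What remains is a complex $G'\to H'$ of trivial bundles of
ranks $h$ and $r$, whose differential vanishes at $z_0$. Let $\lambda$ be the
projection to $H'=Z\times\CC^r$. Then $[H/G]=[H'/G']$, and we describe $\phi$
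by maps $\phi_0$, $\phi_1$ to $G'$, $H'$ as in Section~\ref{alg}.

At $z_0$ the relative tangent spaces of $Z$ and $A$ agree. Since $H^0(\phi)$ is
bijective, $\phi_0$ is an isomorphism at $z_0$, and hence nearby. The base
change of (\ref{stack}) to $H'$ is then $\phi_1:N\to H'$, which is therefore a
closed embedding. In other words the dual map $\cO_Z^r\to I/I^2$ is onto. Lift
it to $f\in I^r$. By Nakayama's lemma $f$ generates $I$. The preimage of
$[C/T_{A/S}]$ in $H'$ is the $G'$-invariant cone $\phi_1(C)$. This proves (1)
and (2).

For (3) we may assume $y\ne0$. Let $Z_y\subset A$ be defined by the ideal
$\ker y$. It is a square-zero extension of $Z$ by $\CC_z$, classified by the
morphism $L_{Z/S}\to I/I^2[1]\to\CC_z[1]$ induced by $y$. By the definition of
$f$, the composite of this morphism with $\phi$ is
\[
  q_z(y(f))\ \in\ \Ob_z=\Hom(E,\CC_z[1]).
\]
By naturality of (\ref{adj}) this element equals the composite
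\[
  \Phi^*\Omega_M\longrightarrow L_\Gamma\longrightarrow\cO_{\Sigma_z}[1],
\]
where the second arrow classifies the extension
$\Gamma\subset\Gamma_y=\Sigma\times_SZ_y$. The classification of square-zero
extensions by the cotangent complex is functorial in the sheaf of rings
\cite[III.1.2]{Il}. So the composite classifies the extension of
$\Phi^{-1}\cO_M$ pulled back from $\cO_{\Gamma_y}$. The local splittings of
that extension are the local extensions of $\Phi$ to $\Gamma_y$. Its class in
$H^1(\Sigma_z,\cT)$ is therefore the class of the torsor they form, that is,
the usual obstruction to extending $\Phi$ (cf.\ \cite[III.2.2]{Il}). By GAGA on
$\Sigma_z$ this class can be computed from the holomorphic extensions
$\Phi_i|_{\Gamma_y}$, whose differences are $y(\Phi_j-\Phi_i)$.

These identifications involve a universal sign that depends on conventions. We
absorb it by replacing $f$ with $-f$ if necessary, which does not change the
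cone $C\subset Z\times\CC^r$.
\qed

\subsection{The equations on nearly holomorphic maps}

We now compare the equations $f$ with the section $\xi$. This is the only
analytic step in the proof.

\begin{prop}\label{key}
Let $x_\nu\in\tilde Z$ converge to $z\in Z$, and put $a_\nu=\ev(x_\nu)$. Suppose
that for some real numbers $t_\nu>0$
\[
  \xi(x_\nu)/t_\nu\longrightarrow\eta\in F_z,\qquad
  f(a_\nu)/t_\nu\longrightarrow w\in\CC^r.
\]
Then $q_z(w)=[\tau(\eta)]$.
\end{prop}

We need Montel's theorem for the varying fibers $\Sigma_\nu$ of $\Sigma_A$ over
$a_\nu$. For $U\subset\Sigma_A$ open, we say that functions $b_\nu$ on
$U\cap\Sigma_\nu$ converge to a function $b$ on $U\cap\Sigma_z$ if they do so
locally uniformly, that is, if $b_\nu(Q_\nu)\to b(Q)$ whenever $Q_\nu\to Q\in U$
along a subsequence.

\begin{lemma}\label{montel}
Let $b_\nu$ be uniformly bounded continuous functions on $U\cap\Sigma_\nu$.
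Assume that they are holomorphic in a fixed neighbourhood of the nodes of
$\Sigma_z$, and that $\dbar b_\nu$ is bounded in $L^p$. Then a subsequence
converges to a continuous function $b$. It is holomorphic near the nodes, and
elsewhere $\dbar b_\nu\to\dbar b$ as distributions.
\end{lemma}
\pf
By a diagonal argument the question is local. Near a smooth point of $\Sigma_z$
the family of curves is a product. The interior estimate for $\dbar$ bounds
$b_\nu$ in $L^p_1$ on a smaller disk, and $L^p_1$ embeds compactly into $C^0$.

Near a node the fibers have the form $\zeta_1\zeta_2=\rho_\nu$ with
$|\zeta_1|,|\zeta_2|<1$, where $\rho_\nu=0$ is allowed. Laurent expansion (or
Taylor expansion on the two branches) gives
$b_\nu=b_\nu'(\zeta_1)+b_\nu''(\zeta_2)$, with power series $b_\nu'$, $b_\nu''$
and $b_\nu''(0)=0$. By Cauchy's estimate on circles near $|\zeta_1|=1$ and
$|\zeta_2|=1$, all coefficients are bounded by $\sup|b_\nu|$. Now apply
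Montel's theorem to $b_\nu'$ and $b_\nu''$ on the unit disk.
\qed

\noindent{\em Proof of Proposition~\ref{key}. }
Let $\ph_\nu:\Sigma_\nu\to M$ be the map belonging to $x_\nu$. Since $f$
generates $I$, the formula $y(b)=\lim b(a_\nu)/t_\nu$ defines an $\cO_A$-linear
map $y:I\to\CC_z$, and $y(f)=w$.

Choose finitely many relatively compact open sets $U_i\subset\Sigma_A$ and
compact sets $K_i\subset U_i$ whose interiors cover $\Sigma_z$. Take them so
small that $\Phi$ extends to a holomorphic map $\Phi_i$ from a neighbourhood of
$\overline{U_i}$ to a chart of $M$. For large $\nu$ the $K_i$ also cover
$\Sigma_\nu$. By (S1) we can then form the difference
\[
  v_{i,\nu}\ =\ \ph_\nu-\Phi_i\qquad\text{on }U_i\cap\Sigma_\nu
\]
in that chart, and it tends to zero uniformly. Put
\[
  \eps_\nu\ =\ t_\nu+\max_i\ \sup_{K_i\cap\Sigma_\nu}|v_{i,\nu}|,
\]
and pass to a subsequence with $t_\nu/\eps_\nu\to c\in[0,1]$.

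On $U_i\cap U_j\cap\Sigma_\nu$ the distance between $\Phi_i$ and $\Phi_j$ is
$O(|f(a_\nu)|)=O(t_\nu)$. Every point of $U_i\cap\Sigma_\nu$ lies in some
$K_j$. Hence $v_{i,\nu}/\eps_\nu$ is uniformly bounded on all of
$U_i\cap\Sigma_\nu$. Moreover, as $\Phi_i$ is holomorphic,
\[
  \dbar(v_{i,\nu}/\eps_\nu)\ =\ \tau\big(\xi(x_\nu)/\eps_\nu\big).
\]
By (S1) the right-hand side vanishes near the nodes and converges in $L^p$ to
$c\,\tau(\eta)$. By Lemma~\ref{montel} we may assume that each
$v_{i,\nu}/\eps_\nu$ converges. We read the limit $v_i$ as a section of $\cT$
over $U_i\cap\Sigma_z$; as a tangent vector, a limit of such difference
quotients does not depend on the chart. Then
\begin{equation}\label{limit}
  \dbar v_i\ =\ c\,\tau(\eta),\qquad v_i-v_j\ =\ c\,y(\Phi_j-\Phi_i).
\end{equation}
If $c\neq0$, this says that the cocycle $y(\Phi_j-\Phi_i)$ represents
$[\tau(\eta)]$. The proposition then follows from Lemma~\ref{model}(3).

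Suppose that $c=0$. By (\ref{limit}) the $v_i$ glue to a section
$v\in H^0(\Sigma_z,\cT)$. It is not zero, because
$\max_i\sup_{K_i}|v_{i,\nu}|/\eps_\nu=1-t_\nu/\eps_\nu$ tends to $1$. Given $l$,
choose $i$ with $P_l(z)\in U_i$. The holomorphic function
$a\mapsto u_l(\Phi_i(P_l(a)))$ agrees modulo $I$ with the $l$-th coordinate of
$\CC^h$. At $a_\nu=\ev(x_\nu)$ that coordinate equals
$u_l(\ph_\nu(P_l(a_\nu)))$. Therefore
\[
  u_l\big(\ph_\nu(P_l(a_\nu))\big)-u_l\big(\Phi_i(P_l(a_\nu))\big)\ =\ O(t_\nu).
\]
Dividing by $\eps_\nu$ and passing to the limit gives $du_l(v(P_l))=0$. So
$\ell_z(v)=0$, contrary to the injectivity of $\ell_z$.
\qed


\section{Limits of graphs}

Let $X$ be an oriented topological orbifold of dimension $n$, and let $\xi$ be
a continuous section of an oriented orbibundle $F$, with zero locus $Z$. A
{\em limit vector} of $\xi$ is the limit of a sequence $\xi(x_\nu)/t_\nu$
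converging in the total space of $F$, where $t_\nu>0$ and $t_\nu\to0$. Every
limit vector lies over $Z$. Let $K\subset F|_Z$ be a closed set containing all
limit vectors, and put
\[
  W\ =\ \{(\xi(x)/t,\,t)\mid x\in X,\ t>0\}\ \simeq\ X\times(0,\infty).
\]
Then $W_K=W\cup(K\times\{0\})$ is closed in $F\times[0,\infty)$, and $W$ is open
in $W_K$. Using the boundary map of this pair we define the {\em cone class}
\[
  c(\xi)\ =\ \partial[W]\ \in\ H_n(K).
\]
The sign is fixed by requiring $c(0)=[X]$. The construction commutes with
restriction to open sets, passage to uniformizing charts, and multiplication of
$X$ by an oriented manifold.

\begin{lemma}\label{cone}
Cone classes have the following properties.
\begin{enumerate}
\item $c(\xi)\cap\Theta_F=[X]\cap\xi^*\Theta_F$ in $H_*(Z)$.
\item If $e:X'\to X$ is proper and $e_*[X']=[X]$, then $e_*c(e^*\xi)=c(\xi)$.
\item Let $\xi_\theta$, $\theta\in[0,1]$, be a homotopy of sections with zero
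locus $Z$. If $K$ contains all limits of sequences
$\xi_{\theta_\nu}(x_\nu)/t_\nu$ with $0<t_\nu\to0$, then $c(\xi_0)=c(\xi_1)$ in
$H_n(K)$.
\item Let $f:A\to\CC^r$ be a regular map on a smooth variety, and let
$C\subset A\times\CC^r$ be the normal cone of its zero scheme. Then the limit
vectors of $f$ lie in $C$, and $c(f)=[C]$. If $V$ is an oriented real vector
space and $f\times\id:A\times V\to\CC^r\times V$, then
$c(f\times\id)=[C]\times[V]$ in $H_*(C\times V)$.
\end{enumerate}
\end{lemma}
\pf
(1) Let $Y$ be the part of $W_K$ where $t\le1$. The boundary of its open subset
$X\times(0,1)$ is the difference of $c(\xi)$, at $t=0$, and $\xi_*[X]$, at
$t=1$. So these classes agree in $H_n(Y)$. The zero section meets $Y$ in
$Z\times[0,1]$. Cap with $\Theta_F$ and project to $Z$.

(2) Use the preimage $K'$ of $K$ for $e^*\xi$. Then $e$ induces a proper map
$W'_{K'}\to W_K$ that preserves $t$ and carries $[W']$ to $[W]$. The boundary
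map is natural for such maps.

(3) By assumption, the spaces $W_K$ of all the $\xi_\theta$ together form a
closed subset of $F\times[0,\infty)\times[0,1]$. It is the union of the open set
$X\times(0,\infty)\times[0,1]$ and the closed set $K\times[0,1]$. In the first,
the fundamental classes at $\theta=0$ and $\theta=1$ are homologous. Hence
their boundaries are homologous in the second. Project to $K$.

(4) Let $D$ be the closure of $\{(a,f(a)/t,t)\mid t\in\CC^*\}$ in
$A\times\CC^r\times\CC$. This is the deformation to the normal cone, and its
divisor $t=0$ is the scheme $C$ \cite[\S5.1]{Fu}. So $C$ contains the limit
vectors, and $W_C$ is the part of $D$ where $t$ is real and nonnegative.

We compute $\partial[W]$ on the normalization of $D$, which is finite over $D$
and isomorphic to it where $t\ne0$. There $\partial[W]$ is a class of top
degree on $\{t=0\}$, hence a combination of the irreducible components. At a
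general point of a component the normalization is smooth and $t=\zeta^m$ for
some coordinate $\zeta$. Near that point $W$ consists of $m$ half spaces, each
inducing the complex orientation on $\{\zeta=0\}$. Thus $\partial[W]$ is the
divisor of $t$, which pushes forward to $[C]$.

For $f\times\id$, the points of $W$ are the $(a,tv;f(a)/t,v;t)$. Forgetting the
entry $tv$ identifies $W_{C\times V}$ with $W_C\times V$, compatibly with
orientations.
\qed


\section{Comparison of the cones}

We return to the section $\xi$ of Section~\ref{symp} and put
\[
  C^F\ =\ \mu^{-1}(C^H)\ \subset\ F|_Z.
\]

\subsection{The local computation}

We work near $z_0$, in the notation of Chapter~\ref{local}. By Lemmas~\ref{mu}
and~\ref{model}(2) we have $q_z\lambda\mu(\eta)=[\tau(\eta)]$. So by (S2) the
map $\lambda\mu$ is onto at $z_0$, and its kernel there is the space $V$ of
(S4). Extend $\lambda\mu$ continuously from $Z$ to $\tilde Z$, and extend a
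projection $F_{z_0}\to V$ to nearby fibers. Together these maps give an
oriented real trivialization
\[
  F\ =\ \tilde Z\times\CC^r\times V,\qquad \xi=(\xi',\xi''),
\]
in which $\lambda\mu$ is the projection to $\CC^r$. Hence $C^F=C\times V$. For
$\eta=(\eta',\eta'')$ the conclusion of Proposition~\ref{key} now reads
\begin{equation}\label{keyeq}
  \eta'-w\ \in\ \ker q_z.
\end{equation}

\begin{prop}\label{localcone}
Near $z_0$, the limit vectors of $\xi$ lie in $C^F=C\times V$, and
$c(\xi)=[C]\times[V]$.
\end{prop}
\pf
Define
\[
  e=(\ev,\xi''):\tilde Z\longrightarrow A\times V,\qquad
  \xi_1=(f\times\id)\circ e=(f\circ\ev,\xi''),
\]
and put $\xi_\theta=(1-\theta)\xi+\theta\xi_1$.
\vspace{1ex}

\noindent{\em Step 1: near $z_0$ we have $|\xi_1-\xi|\le\frac12|\xi|$.}
Otherwise there is a sequence $x_\nu\to z_0$ with
\[
  t_\nu\ :=\ |f(\ev(x_\nu))-\xi'(x_\nu)|\ >\ \tfrac12|\xi(x_\nu)|.
\]
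Then $\xi(x_\nu)/t_\nu$ and $f(\ev(x_\nu))/t_\nu$ are bounded. Along a
subsequence they have limits $\eta$ and $w$ with $|\eta'-w|=1$. This
contradicts (\ref{keyeq}), because $q_{z_0}$ is injective.

We shrink $\tilde Z$ so that the inequality holds everywhere. Then
$\frac12|\xi|\le|\xi_\theta|\le\frac32|\xi|$. In particular all $\xi_\theta$
have zero locus $Z$.
\vspace{1ex}

\noindent{\em Step 2: $c(\xi)=c(\xi_1)$ in $H_*(C\times V)$.}
Suppose that $\xi_{\theta_\nu}(x_\nu)/t_\nu$ converges, with $0<t_\nu\to0$. By
Step~1 the sequences $\xi(x_\nu)/t_\nu$ and $\xi_1(x_\nu)/t_\nu$ are bounded,
and $x_\nu$ tends to a point $z\in Z$. Along a subsequence we get limits $\eta$
and $w$ as in Proposition~\ref{key}, and $\theta_\nu\to\theta$. The limit in
question is
\[
  \big(w+(1-\theta)(\eta'-w),\ \eta''\big).
\]
Now $w$ is a limit vector of $f$, so $w\in C_z$. By (\ref{keyeq}) and
Lemma~\ref{model}(2) the displayed vector lies in $C_z\times V$. This proves the
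first assertion of the proposition, and Lemma~\ref{cone}(3) applies.
\vspace{1ex}

\noindent{\em Step 3: $e$ has local degree $+1$ at $z_0$.}
Take $S$ to be a ball and $e(z_0)$ to be the origin. In the chart (S4) we have
$e(s,\kappa)=(s,e_s(\kappa))$ and $e_0(\kappa)=L\kappa+o(|\kappa|)$, where
\[
  L:T\longrightarrow\CC^h\times V,\qquad
  (v,\eta)\longmapsto\Big(\big(du_l(v(P_l))\big)_l,\ \eta\Big).
\]
On the subspace $H^0(\Sigma_0,\cT)$ this is the complex isomorphism
$\ell_{z_0}$, and on the quotient $V$ it is the identity. So $L$ is an
orientation preserving isomorphism. Deform $e$ to $\id\times e_0$ through the
maps $(s,e_{\theta s}(\kappa))$, and then linearly to $\id\times L$. On a small
fixed neighbourhood each of these maps has the origin as its only zero. Hence
the local degree is $+1$.
\vspace{1ex}

\noindent{\em Step 4: conclusion.}
Choose a relatively compact open neighbourhood $B$ of $z_0$ whose closure
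contains no other point of $e^{-1}(0)$. Choose a ball $U\subset A\times V$
about $0$ that misses $e(\partial B)$. Then $e:B\cap e^{-1}(U)\to U$ is proper,
and by Step~3 it has degree one. In particular it is onto. The preimage of
$Z\times\{0\}$ is the zero locus of $\xi_1$. By Step~1 this is $Z$, where $e$
is the given embedding. So $e$ identifies the two zero loci, and
Lemma~\ref{cone}(2) and (4) give $c(\xi_1)=[C]\times[V]$.
\qed

\subsection{Proof of the theorem}

Now $Z$ and $\tilde Z$ are again the global spaces. By
Proposition~\ref{localcone} and (S3) all limit vectors of $\xi$ lie in $C^F$,
so $c(\xi)$ is a class on $C^F$. Consider the bundle maps over $Z$
\[
  \pr:F\oplus G\longrightarrow F,\qquad
  m=\mu+\delta:F\oplus G\longrightarrow H.
\]
The second is onto by (S2) and Lemma~\ref{mu}. Since $C^H$ is $G$-invariant,
$\pr^{-1}(C^F)=m^{-1}(C^H)$. We claim that on this space
\begin{equation}\label{final}
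  \pr^!c(\xi)\ =\ m^![C^H].
\end{equation}

As $m^!$ is an isomorphism, the left-hand side is $m^!\alpha$ for a unique class
$\alpha$ on $C^H$. Its degree is $2(d+\rk H)$, the real dimension of $C^H$. So
$\alpha$ is a combination of the irreducible components of $C^H$. The
coefficients can be read off over neighbourhoods of points $z_0\in Z$, and they
are unchanged by the smooth pull-back to $Z_S$. By (S3) this pull-back takes
$c(\xi)$ to the cone class formed on $\tilde Z_S$. It therefore suffices to
verify (\ref{final}) in the setting of Proposition~\ref{localcone}.

There we trivialize $G$ with fiber $G_0$. The left-hand side of (\ref{final})
is $[C]\times[V]\times[G_0]$, the pull-back of $[C]$ by the map
$(\eta',\eta'',\gamma)\mapsto\eta'$. By Lemma~\ref{model}(1) the right-hand side
is the pull-back of $[C]$ by
\[
  \lambda m:(\eta',\eta'',\gamma)\longmapsto\eta'+\lambda\delta(\gamma).
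\]
The two maps differ by the member $\theta=1$ of the family of shears
\[
  (\eta',\eta'',\gamma)\longmapsto
  (\eta'+\theta\,\lambda\delta(\gamma),\,\eta'',\,\gamma),
  \qquad\theta\in[0,1].
\]
These preserve the orientation of $F\oplus G$. By Lemma~\ref{model}(2) they
form an isotopy of $C\times V\times G_0$, so they act trivially on its
homology. This proves (\ref{final}).

Finally, (\ref{sympclass}), Lemma~\ref{cone}(1), (\ref{thom}) and (\ref{final})
give
\[
  \GW\ =\ c(\xi)\cap\Theta_F\ =\ \pr^!c(\xi)\cap\Theta_{F\oplus G}
  \ =\ m^![C^H]\cap\Theta_{F\oplus G}\ =\ [C^H]\cap\Theta_H.
\]
By (\ref{algclass}) this is the assertion of Theorem~\ref{main}.
\qed


\end{document}
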